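\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\d{{\mathrm{d}}}
\def\Lb{{\bar L}}
\def\ext{{\mathrm{ext}}}
\def\la{\langle}
\def\ra{\rangle}

\title{Hawking radiation without symmetry or slow evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derivations of the Hawking effect normally rely on a symmetric horizon
that is stationary, or nearly so. I prove a version that needs
neither. The geometric input is a null surface, existing for a finite
time, whose surface gravity is on average positive and larger than
twice the rate at which its generators separate. For any Hadamard
state, the number of quanta that this surface emits into a wave packet
obeys a Planck law in the variable conjugate to the logarithmic
redshift. Backscatter is included, and the error is bounded in terms
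of the classical packet's dwell time. For a stationary horizon that
violates the zeroth law, the ratio of frequency to surface gravity
becomes a differential operator on the horizon. In particular, a
draining vortex of arbitrary shape radiates at a single temperature,
although its surface gravity is not constant.
\end{abstract}

\section{Introduction}

It has long been understood that the Einstein equations play no part
in Hawking's prediction that black holes radiate~\cite{Hawking}.
Visser~\cite{Visser} reduced the ingredients to quantum physics and a
Lorentzian metric with an apparent horizon of non-zero surface
gravity. His argument uses the eikonal approximation, and it keeps two
restrictions:
\begin{itemize}
\item \emph{spherical symmetry}, which makes the surface gravity the
same all over the horizon;
\item \emph{slow evolution}, which makes it nearly the same throughout
the emission of a quantum.
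\end{itemize}
Both serve to supply one number that can be called the temperature. In
this article I remove both, together with the eikonal approximation,
and determine what takes the place of that number.

The rigorous literature is built around stationary, symmetric
exteriors. Fredenhagen and Haag~\cite{FH} traced a detector's mode
back to the horizon of a spherical black hole, where only the
short-distance singularity of the state matters. I shall follow their
strategy. Bachelot~\cite{Bachelot} and H\"afner~\cite{Hafner} treated
spherical and rotating collapse by scattering theory, and
Drouot~\cite{Drouot} obtained a rate of convergence for
Schwarzschild--de~Sitter. Gralla, Mizuno and Salamat~\cite{Gralla}
have recently derived the whole late-time state on Schwarzschild,
assuming decay of spacelike correlations.

For evolving geometries, Barcel\'o, Liberati, Sonego and
Visser~\cite{BLSV} showed that adiabatic peeling of radial null rays
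is enough, with or without a horizon. Kurpicz, Pinamonti and
Verch~\cite{KPV}, extending work of Moretti and Pinamonti~\cite{MP},
proved that Hadamard states have a thermal scaling limit at spherical
trapping horizons. That limit does not by itself say what escapes. The
closest result to the present one is due to Alves~\cite{Alves}, who
bounds the difference between a detector's response in a Vaidya
spacetime and in a frozen Schwarzschild spacetime, and obtains
convergence for asymptotically stationary mass functions under decay
hypotheses.

Less is known when the zeroth law fails, as it generally does in
acoustic geometries~\cite{Acoustic,CLV}. Del Porro and
Mazza~\cite{DPM} find by the tunnelling method that the temperature of
an axisymmetric non-Killing horizon is controlled by its non-constant
peeling surface gravity. Eskin~\cite{Eskin} has studied variable and
time-dependent flows in two space dimensions, using special packets
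whose data are prescribed next to the horizon on the initial slice. I
know of no earlier result that controls the propagation from a
detector back to a general horizon.

The answer is simple to state. Let $x$ be the distance from the
horizon. Trace a wave packet backwards in time, and resolve the part
that approaches the horizon into powers $x^{ib}$. I shall prove that
the resulting power spectrum $\nu(b)$ settles down, even though the
geometry need not, and that the horizon contributes
\begin{equation}\label{main}
N_H=\int_{-\infty}^{\infty}\frac{2b\,\nu(b)}{e^{2\pi b}-1}\;\d b
\end{equation}
quanta to the packet. The precise statement, with its error bound, is
the theorem at the end of section~\ref{S:planck}. The familiar
identification $b=\omega/\kappa$ is a special case. The Planck factor
for functions on a half-line is old~\cite{Unruh,FH,KW}. What is new is
the reduction of the general problem to that calculation, and the
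spectra that follow from it. I set $\hbar=k_B=1$.

\section{Metric: Painlev\'e--Gullstrand form without symmetry}
\label{S:metric}

Take a globally hyperbolic spacetime of dimension three or more, with
Cauchy time $t$, and a real scalar field obeying $(\Box-V)\Phi=0$ with
$V$ smooth and real. Let $H$ be a smooth null hypersurface with
compact cross section $S$. It is to divide spacetime into an inside
and an outside, with causal curves crossing it only inwards. I call
$H$ the horizon, but it need not be an event horizon, and it is needed
only up to a finite time $T$.

A conformal rescaling of the metric and field changes only $V$, so we
may set the lapse to one near $H$. Let $x$ be the signed distance from
$H$ within each slice, positive outside, and carry coordinates $y^A$
on $S$ along the normal geodesics. Then
\begin{equation}
\d s^2=-\d t^2+(\d x-v\,\d t)^2
+\gamma_{AB}\,(\d y^A-w^A\d t)(\d y^B-w^B\d t),
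\end{equation}
where $v$, $w^A$ and $\gamma_{AB}$ depend on all the coordinates, and
$v=-1$ at $x=0$. The unit normal to the slices and the outgoing and
ingoing null vectors are
\begin{equation}
n=\partial_t+v\,\partial_x+w^A\partial_A,\qquad
L=n+\partial_x,\qquad \Lb=n-\partial_x .
\end{equation}
The horizon is generated by $\ell=L|_H=\partial_t+w^A\partial_A$.
Write $\nabla$ for the tangential derivative defined by $\gamma$, and
$\d A$ for the area element of the horizon at time $t$. The (peeling)
surface gravity is $\kappa(t,y)=\partial_xv|_H$, so that
\begin{equation}\label{taylor}
1+v=\kappa x+O(x^2),\qquad \nabla v=O(x).
\end{equation}
The outgoing expansion tensor is
\begin{equation}
\Theta_{AB}=\tfrac12\left(L\gamma_{AB}+\gamma_{CB}\,\partial_Aw^C
+\gamma_{AC}\,\partial_Bw^C\right).
\end{equation}
Let $\theta$ be its trace, and $\bar\theta$ the same trace with $\Lb$
in place of $L$. Let $\sigma(t,y)$ be the largest eigenvalue of
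$\Theta$ on $H$. It is the fastest rate at which neighbouring
generators separate.

The state will be specified at a time $t_0$. I make two geometric
assumptions, for $t_0-\tau\le t\le T$.
\begin{description}
\item[(H1) Bounded geometry.] On a collar $|x|\le x_*$, in a fixed
finite atlas on $S$, the functions $v$, $w$, $\gamma$, $\gamma^{-1}$
are bounded in $C^2$, and $V$ is bounded.
\item[(H2) Mean redshift.] There are constants $\tau,\delta>0$ such
that the averages of $\kappa$ and of $\kappa-2\sigma$ over any stretch
of generator of duration $\tau$ are at least $\delta$.
\end{description}
No time derivative is required to be small, and $\kappa$ may be
negative in places.

These assumptions cover the spherical metrics
$-c^2\d t^2+(\d r-v_r\,\d t)^2+r^2\d\Omega^2$ of~\cite{Visser} at any
rate of evolution. Suppose that $c$, $1/c$ and $v_r$ are bounded, with
all their derivatives, around a band $0<r_1\le r\le r_2$. Suppose that
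$\partial_r(c+v_r)\ge2\delta$ in the band, with $c+v_r$ negative at
$r_1$ and positive at $r_2$. There is then one apparent horizon
$r_A(t)$ in the band. The outgoing ray $\dot r=c+v_r$ through
$r_A(T)$, traced backwards, cannot leave the band. Take it to be $H$.
Along it
\begin{equation}
\kappa=\partial_r(c+v_r)-\frac{\d\ln c}{\d t},\qquad
\sigma=\frac{\d\ln(r/c)}{\d t}.
\end{equation}
The total derivatives have averages $O(1/\tau)$, so (H2) holds for
large $\tau$. The ray equation also gives
$|r-r_A|\le\sup|\dot r_A|/2\delta$. Thus for slow evolution $\kappa$
reduces to Visser's $g_H/c_H=\partial_r(c+v_r)|_{r_A}$.

\section{Wave packets (all partial waves)}

Let $p$ be a smooth complex solution of the wave equation, of unit
Klein--Gordon norm. Suppose that it has escaped by time $T$: its data
then have compact support in the exterior, beyond the collar. By
causality $p$ vanishes inside $H$ for all $t\le T$. The annihilation
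operator of this packet and its occupation number are
\begin{equation}
a=(p,\Phi)=i\int(\bar p\;n\Phi-\Phi\;n\bar p)\,\d\Sigma,\qquad
N=\la a^\dagger a\ra .
\end{equation}
The integral may be evaluated on any slice, and I evaluate it at $t_0$.

Let $x_0<\min\{1,x_*\}$ be a small constant, to be fixed in the next
section. Take a smooth cutoff $\chi(x)$ equal to one for $x\le x_0/2$
and zero for $x\ge x_0$, and put $\psi=\chi p$. At $t_0$ split
\begin{equation}
a=a_H+a_\ext,\qquad a_H=(\psi,\Phi),\qquad
N_\ext=\la a_\ext^\dagger a_\ext\ra .
\end{equation}
The operator $a_\ext$ involves only the initial field at a finite
distance outside $H$. So $N_\ext$ counts whatever the exterior
supplies, such as reflected incoming radiation. Our concern is
$N-N_\ext$.

Errors will be measured by the intensity of the classical packet in
the shell $x_0/2\le x\le x_0$,
\begin{equation}
I(t)=\int_{\rm shell}\left(|p|^2+|\partial p|^2\right)\d x\,\d A .
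\end{equation}
With a constant $\mu>0$, also to be fixed in the next section, define
\begin{equation}
D=\int_{t_0}^TI\,\d t,\qquad
\Delta(t_1)=\int_{t_0}^T\min\{1,e^{-\mu(t-t_1)}\}\;I(t)\,\d t .
\end{equation}
I call $D$ the dwell time. The quantity $\Delta(t_1)\le D$ increases
with $t_1$, and it is small when $t_1$ is well before the passage of
the packet through the shell.

Constants implied by $\lesssim$ and $O(\cdot)$ depend only on those in
(H1), (H2) and, later, (H3). They never depend on $p$, $t_0$, $t_1$ or
$T$.

\section{Near-horizon modes: an energy estimate}
\label{S:energy}

The eikonal approximation says that near the horizon $\psi$ is carried
along outgoing rays. I replace it by an inequality. The method is a
singularly weighted, time-reversed relative of the redshift and $r^p$
estimates of Dafermos and Rodnianski~\cite{DR}. Real and imaginary
parts can be treated separately, so in this section $\psi$ is real.

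Since $[n,\partial_x]=-v_x\partial_x-w_x^A\partial_A$, where the
subscript denotes $\partial_x$, the wave operator has the two forms
\begin{align}
-\Box&=\Lb L+(v_x+\tfrac12\bar\theta)L+\tfrac12\theta\,\Lb
+w_x^A\partial_A-\nabla^2\nonumber\\
&=L\Lb+(v_x+\tfrac12\theta)\Lb+\tfrac12\bar\theta\,L
-w_x^A\partial_A-\nabla^2 .
\end{align}
Define
\begin{equation}
q=L\psi+\tfrac12\theta\psi,\qquad z=\Lb\psi,\qquad\hbox{so that}\qquad
2\psi_x=q-z-\tfrac12\theta\psi .
\end{equation}
Apart from sources of size $|p|+|\partial p|$ supported in the shell,
the wave equation gives
\begin{align}
\Lb q&=\nabla^2\psi+O(|q|+|\nabla\psi|+|\psi|),\label{e1}\\
(L+v_x+\tfrac12\theta)\,z&=\nabla^2\psi+O(|q|+|\nabla\psi|+|\psi|).
\end{align}
Differentiating the definitions of $q$ and $z$ tangentially, and using
(\ref{taylor}), gives
\begin{align}
(L+\theta)|\nabla\psi|^2&=2\nabla\psi\cdot\nabla q
-2\Theta(\nabla\psi,\nabla\psi)
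+O\big(|\nabla\psi|\,(x|\psi_x|+|\psi|)\big),\\
\Lb|\nabla\psi|^2&=2\nabla\psi\cdot\nabla z
+O\big(|\nabla\psi|\,(x|\psi_x|+|\nabla\psi|)\big).\label{e4}
\end{align}

Next I turn (H2) into a pointwise statement, by an averaging device
standard in hyperbolic dynamics. Given a bounded Lipschitz function
$X$ on $H$, define a weight $m$ on each generator by
\begin{equation}
\ln m(t)=-\frac1\tau\int_0^\tau(\tau-t')\,X(t-t')\,\d t' .
\end{equation}
Then $\ln m$ is bounded and Lipschitz, and $X+\ell\ln m$ is the
average of $X$ over the preceding time $\tau$. Choose
$0<\epsilon\le1/4$ with $\epsilon\sup|\kappa|\le\delta/2$. We obtain
weights $m_1(t,y)$ and $m_2(t,y)$ with
\begin{equation}\label{weights}
(1-\epsilon)\kappa-2\sigma+\ell\ln m_1\ge\delta/2,\qquad
\epsilon\kappa+\ell\ln m_2\ge\epsilon\delta .
\end{equation}

For $\lambda=0$ or $1$, and $x>0$, put $f=m_1x^{-\epsilon}$ and
$h=\lambda x+m_2x^{1+\epsilon}$. Consider the current
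\begin{equation}
\mathcal J=(fq^2+h|\nabla\psi|^2)\,\Lb+(f|\nabla\psi|^2+hz^2)\,L
-2(fq+hz)\,\nabla\psi .
\end{equation}
We have ${\rm div}\,L=\theta+v_x$ and ${\rm div}\,\Lb=\bar\theta+v_x$.
When (\ref{e1})--(\ref{e4}) are inserted in its divergence, all second
derivatives of $\psi$ cancel. Up to the shell sources,
\begin{equation}\label{div}
{\rm div}\,\mathcal J=(\Lb f)\,q^2+(Lf+v_xf)|\nabla\psi|^2
-2f\,\Theta(\nabla\psi,\nabla\psi)+(Lh-v_xh)\,z^2+\mathcal R,
\end{equation}
where, since $|\nabla f|\lesssim f$, $|\nabla h|\lesssim x$ and
$|\Lb h|\lesssim1$,
\begin{equation}\label{rem}
|\mathcal R|\lesssim(x^{-\epsilon}|q|+x|z|)(|q|+|\nabla\psi|+|\psi|)
+x^{-\epsilon}|\nabla\psi|\,(|\psi|+x|z|)+|\nabla\psi|^2 .
\end{equation}
The leading coefficients are
\begin{align}
\Lb f&=m_1x^{-1-\epsilon}\,[\,2\epsilon+O(x)\,],\nonumber\\
Lf+v_xf&=m_1x^{-\epsilon}\,[\,(1-\epsilon)\kappa+\ell\ln m_1+O(x)\,],
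\label{coef}\\
Lh-v_xh&=m_2x^{1+\epsilon}\,[\,\epsilon\kappa+\ell\ln m_2+O(x)\,]+O(x^2).
\nonumber
\end{align}
This suggests the variables
\begin{equation}
Q=x^{-(1+\epsilon)/2}|q|,\quad G=x^{-\epsilon/2}|\nabla\psi|,\quad
Z=x^{(1+\epsilon)/2}|z|,\quad P=x^{(\epsilon-1)/2}|\psi| .
\end{equation}
Each term in (\ref{rem}) is a product of two of these times $x$,
$x^{1-\epsilon}$, $x^{1/2}$, $x^{1/2-\epsilon}$ or $x^\epsilon$. All of
these powers are at most $x^\epsilon$. Hence (\ref{weights}),
(\ref{div}) and (\ref{coef}) give, up to the shell sources,
\begin{equation}
{\rm div}\,\mathcal J\ge c_1(Q^2+G^2+Z^2)-C_1x^\epsilon(Q^2+G^2+Z^2+P^2),
\end{equation}
with $c_1,C_1>0$ independent of $x_0$. Hardy's inequality controls $P$:
\begin{equation}
\int P^2\,\d x\le\frac4{\epsilon^2}\int x^{1+\epsilon}\psi_x^2\,\d x
\lesssim\int(Z^2+x^2Q^2+x^2P^2)\,\d x .
\end{equation}
Now fix $x_0$ so small that the last term here, and the $C_1$ term
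above, can be absorbed.

Integrate over a slice. There is no boundary term, because $\psi$
vanishes to infinite order at $x=0$. With
\begin{align}
E_\lambda&=\int\left[f(q^2+|\nabla\psi|^2)+h(z^2+|\nabla\psi|^2)\right]
\sqrt\gamma\;\d x\,\d y,\\
J&=\int(Q^2+G^2+Z^2+P^2)\,\d x\,\d A,
\end{align}
and with the shell sources restored, we find
\begin{equation}\label{ode}
\dot E_\lambda\ge c_2J-C_2I,\qquad E_\lambda(T)=0,\qquad c_2>0 .
\end{equation}
Thus $E_1\lesssim D$. Also $E_0\lesssim J$, so
$\dot E_0\ge\mu E_0-C_2I$ for some $\mu>0$. This fixes $\mu$, and gives
$E_0(t)\lesssim\Delta(t)$. Integrating (\ref{ode}) with $\lambda=0$ from
$t_0$ to $t_1$ then bounds $\int J\,\d t$. Writing $\|\cdot\|$ for the
norm of $L^2(\d x\,\d A)$, we have proved
\begin{align}
\|L\psi\|^2+\|\nabla\psi\|^2+\|\psi\|^2+\|x\psi_x\|^2&\lesssim\Delta(t),
\label{A}\\
\|x^{1/2}\psi_x\|^2&\lesssim D,\label{B}\\
\int_{t_0}^{t_1}J\,\d t&\lesssim\Delta(t_1).\label{C}
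\end{align}

\section{Near-horizon modes: the redshift spectrum}

Put $s=\ln x$, and consider the transport operator
\begin{equation}
\mathcal L=\ell+\kappa\,\partial_s+\tfrac12\theta|_H ,
\end{equation}
whose coefficients are all evaluated on the horizon. The equation
$\mathcal LA=0$ has a propagator $U(t,t')$ that is unitary between the
spaces $L^2(\d s\,\d A)$ at the two times. It moves $y$ along the
generators and shifts $s$ by the logarithmic redshift
$\int\kappa\,\d t$. It commutes with translations of $s$, however
$\kappa$ depends on time and position.

We have $\mathcal L\psi=q+O(x^2|\psi_x|+x|\nabla\psi|+x|\psi|)$, so that
\begin{equation}\label{Lpsi}
\int x^{-\epsilon}|\mathcal L\psi|^2\,\d s\,\d A\lesssim J .
\end{equation}
For $t_0\le t\le t_1$, Duhamel's formula reads
\begin{equation}
\psi(t)-U(t,t_1)\psi(t_1)=-\int_t^{t_1}U(t,t')\,\mathcal L\psi(t')\,\d t' .
\end{equation}
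By (H2), $x$ decays exponentially towards the past along every
characteristic of $\mathcal L$, with uniform constants. The integral
of $x^\epsilon\,\d t'$ over the part of a characteristic with
$x\le x_0$ is therefore uniformly bounded. Apply the Cauchy--Schwarz
inequality along each characteristic, with weights $x^{\pm\epsilon}$,
and then use unitarity, (\ref{Lpsi}) and (\ref{C}). The result is
\begin{equation}\label{transport}
\int|\psi(t)-U(t,t_1)\psi(t_1)|^2\,\d s\,\d A\lesssim\Delta(t_1).
\end{equation}

Define the \emph{redshift spectrum} of the packet at time $t$ by
\begin{equation}
\nu_t(b)=\frac1{2\pi}\int_S\left|\int_0^\infty x^{-ib}\,\psi(t,x,y)\,
\frac{\d x}x\right|^2\d A .
\end{equation}
This is the spectral density of $-i\partial_s$, so $U$ preserves it
exactly. Taking $t_1=T$ in (\ref{transport}), and using (\ref{B}), gives
\begin{equation}\label{moment}
\int(1+b^2)\,\nu_t\,\d b\lesssim D .
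\end{equation}
Let $F$ be a real function with $|F(b)|\lesssim1+|b|$. Write the
difference of the expectation values of $F(-i\partial_s)$ in $\psi(t_0)$
and in $U(t_0,t_1)\psi(t_1)$ as two inner products with the difference
of these vectors. Then (\ref{transport}) and (\ref{moment}) give
\begin{equation}\label{conserved}
\left|\int F\,\nu_{t_0}\,\d b-\int F\,\nu_{t_1}\,\d b\right|
\lesssim\sqrt{D\,\Delta(t_1)} .
\end{equation}
Frequency and angular momentum need not be even approximately
conserved, but the redshift spectrum is.

\section{Straddling the horizon: the Planck factor}
\label{S:planck}

We now work at $t=t_0$, and abbreviate $\Delta=\Delta(t_0)$. For Cauchy
data $(u,\dot u)$ supported in $|x|\le x_0$, where the dot stands for
$n$, let $a(u,\dot u)$ be their Klein--Gordon product with $\Phi$.
Absorb the factor $[\det\gamma(x)/\det\gamma(0)]^{1/4}$ into both data
and field, so that the measure becomes $\d x\,\d A$. Continue $\gamma$
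to all real $x$, with the same bounds. Let $\Lambda>0$ be the operator
defined by $\|\Lambda u\|^2=\|u\|^2+\|u_x\|^2+\|\nabla u\|^2$. The only
assumption on the state is that it looks like the vacuum at short
distances, on both sides of $H$.
\begin{description}
\item[(H3) Regular state.] There is a constant $K$ such that, for all
such data,
\begin{equation}
\Big|\la a(u,\dot u)^\dagger a(u,\dot u)\ra
-\tfrac12\|\Lambda^{1/2}u-i\Lambda^{-1/2}\dot u\|^2\Big|
\le K\left(\|u\|^2+\|\Lambda^{-1}\dot u\|^2\right).
\end{equation}
\end{description}
Every Hadamard state satisfies (H3). Indeed, there are Hadamard states
whose covariances on a slice are pseudodifferential operators agreeing
with this quadratic form up to terms one order lower~\cite{PDO}, and
any two Hadamard two-point functions differ by a smooth
kernel~\cite{Rad}. The state need not be pure or Gaussian.

\paragraph{Reduction to outgoing data.}
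Call an operator $X$ \emph{negligible} if
$\la X^\dagger X\ra+\la XX^\dagger\ra\lesssim\Delta$. By (H3), data of
size $O(\sqrt\Delta)$ in $H^1\times L^2$ give a negligible operator.
Write $a[u]=a(u,-u_x)$. Since $n\psi=-\psi_x+L\psi$, and the absorbed
factor is $1+O(x)$, estimate (\ref{A}) shows that $a_H-a[\psi]$ is
negligible.

Let $k=-i\partial_x$, and let $\Lambda_\perp^2=1-\nabla^2$ be formed
with the metric at $x=0$, so that it commutes with $k$. We have
$1+k^2\le\Lambda^2\le(|k|+C\Lambda_\perp)^2$ for some $C$. The square
root is operator monotone and inversion reverses order, so
\begin{equation}
|k|\le\Lambda\le|k|+C\Lambda_\perp,\qquad
|k|-C\Lambda_\perp\le k\Lambda^{-1}k\le|k|,\qquad
\|\Lambda^{-1}k\|\le1 .
\end{equation}
Expand the square in (H3), and use
$[\,a[u],a[u]^\dagger]=2\la u,ku\ra$. This gives
\begin{align}
\la a[u]^\dagger a[u]\ra&=\la u,(|k|-k)u\ra+O(\|\Lambda_\perp u\|^2),
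\label{neg}\\
\la a[u]\,a[u]^\dagger\ra&=\la u,(|k|+k)u\ra+O(\|\Lambda_\perp u\|^2).
\label{pos}
\end{align}
For $u=\psi$ the errors are $O(\Delta)$, by (\ref{A}).

\paragraph{The half-line calculation.}
Clearly $\la\psi,k\psi\ra=\int b\,\nu_{t_0}\,\d b$. For $|k|$, use the
fact that $\psi$ vanishes for $x<0$. At each $y$,
\begin{align}
\int\bar\psi\,|k|\psi\,\d x
&=\frac1{2\pi}\iint\frac{|\psi(x)-\psi(x')|^2}{(x-x')^2}\,\d x\,\d x'
\nonumber\\
&=\frac1{2\pi}\iint\frac{|\psi(e^s)-\psi(e^{s'})|^2}
{4\sinh^2[(s-s')/2]}\,\d s\,\d s'+\frac1\pi\int|\psi(e^s)|^2\,\d s .
\end{align}
The last term comes from pairs of points on opposite sides of the
horizon. Fourier transform in $s$, and use
$\int_{-\infty}^\infty\sin^2(bs)/\sinh^2s\;\d s=\pi b\coth\pi b-1$. We
get $\la\psi,|k|\psi\ra=\int b\coth(\pi b)\,\nu_{t_0}\,\d b$. Together
with (\ref{moment}), this shows that $\la a_H^\dagger a_H\ra$ and
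$\la a_Ha_H^\dagger\ra$ are $O(D)$, and that
\begin{equation}\label{aH}
\la a_H^\dagger a_H\ra=\int F\,\nu_{t_0}\,\d b+O(\sqrt{D\Delta}),\qquad
F(b)=b\coth\pi b-b=\frac{2b}{e^{2\pi b}-1}.
\end{equation}

\paragraph{The cross term.}
It remains to show that $a_H$ and $a_\ext$ do not interfere. No
clustering assumption is needed for this. Take smooth functions with
$e_+(k)+e_-(k)=1$ and $e_\pm=0$ for $\pm k\le-1$. Take a cutoff
$\zeta(x)$ supported in $|x|<x_0/2$ and equal to one for
$|x|\le x_0/4$. Put $u_\pm=\zeta\,e_\pm(k)\psi$.

By (\ref{A}), $(1-\zeta)\psi$ is $O(\sqrt\Delta)$ in $H^1$. The
commutator $[e_\pm,\zeta]$ gains a derivative in $x$ and commutes with
$\partial_A$. Hence
\begin{equation}
e_\pm\psi-u_\pm=e_\pm(1-\zeta)\psi+[e_\pm,\zeta]\psi
\end{equation}
is also $O(\sqrt\Delta)$ in $H^1$. It follows that $a_H-a[u_+]-a[u_-]$
is negligible. Since $|k|\mp k$ is bounded on the support of $e_\pm$,
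(\ref{neg}) and (\ref{pos}) give
\begin{equation}
\la a[u_+]^\dagger a[u_+]\ra+\la a[u_-]\,a[u_-]^\dagger\ra\lesssim\Delta .
\end{equation}
Now $a[u_-]^\dagger$ commutes with $a_\ext$, because their data have
disjoint supports. So
$\la a[u_-]^\dagger a_\ext\ra=\la a_\ext\,a[u_-]^\dagger\ra$, and the
Cauchy--Schwarz inequality yields
\begin{equation}\label{cross}
|\la a_H^\dagger a_\ext\ra|^2\lesssim
\Delta\left(N_\ext+\la a_\ext a_\ext^\dagger\ra\right)
\lesssim\Delta\,(1+D+N_\ext).
\end{equation}
In the last step I used $a_\ext^\dagger=a^\dagger-a_H^\dagger$ and
$\la aa^\dagger\ra=1+N\lesssim1+D+N_\ext$.

Combining (\ref{conserved}), (\ref{aH}) and (\ref{cross}) proves the
main result.

\medskip\noindent\textbf{Theorem.} \emph{Assume (H1), (H2) and (H3).
For every normalized packet that has escaped by time $T$, and every
$t_1\in[t_0,T]$,}
\begin{equation}\label{theorem}
\left|\,N-N_\ext-\int_{-\infty}^\infty
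\frac{2b\,\nu_{t_1}(b)}{e^{2\pi b}-1}\,\d b\,\right|
\le C\sqrt{\Delta(t_1)\,(1+D+N_\ext)}\;,
\end{equation}
\emph{where $C$ depends only on the constants in those three
assumptions.}

\medskip
The integral involves neither the state nor the geometry before $t_1$.

Suppose now that (H1) and (H2) hold for all $t\le T$, and that $D$
stays finite as $t_0\to-\infty$. By dominated convergence
$\Delta(t_1)\to0$ as $t_1\to-\infty$, uniformly in $t_0\le t_1$. By
(\ref{transport}), $U(t,t_1)\psi(t_1)$ then converges to a solution
$A(t)$ of $\mathcal LA=0$, whose redshift spectrum $\nu$ is independent
of $t$. If $K$ and $N_\ext$ stay bounded, we conclude that
\begin{equation}
N-N_\ext\longrightarrow N_H\qquad(t_0\to-\infty),
\end{equation}
with $N_H$ given by (\ref{main}). For a stationary or periodic metric
this is the same as fixing the state and delaying the detection. The
Klein--Gordon norm of the part of the packet that comes from the
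horizon tends to $\Gamma=\int2b\,\nu\,\d b$, which is the grey-body
factor.

\section{Slow evolution recovered}

The function $F$ in (\ref{aH}) satisfies $0<F''\le2\pi/3$. This follows
from $F''=2\pi(\pi b\coth\pi b-1)/\sinh^2\pi b$ and
$0<u\coth u-1\le u^2/3$ for $u\neq0$. Let $\bar b$ be the mean of $b$
with weight $\nu$, and suppose $\bar b\ne0$. Taylor's theorem about
$\bar b$ gives, for any horizon,
\begin{equation}\label{jensen}
0\le N_H-\frac{\Gamma}{e^{2\pi\bar b}-1}
\le\frac\pi3\int(b-\bar b)^2\,\nu\,\d b .
\end{equation}
A single Planck factor is therefore a lower bound, accurate to second
order in the width of $\nu$.

In spherical symmetry take $w=0$ and $\d A=\varrho(t)^2\d\Omega$.
Suppose that $\kappa(t)$ has a positive lower bound, and continue the
horizon data past $T$. Then $\varrho A$ depends only on the angles and
on $\int\kappa\,\d t-s$. Write its value at $s=0$ as
$e^{-i\omega t}\xi(t,y)$. Plancherel's theorem gives
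$\int\nu\,\d b=\int|\xi|^2\kappa\,\d t\,\d\Omega$ and, for any $b_0$,
\begin{equation}
\int(b-b_0)^2\,\nu\,\d b=\int\left|\left(\frac\omega\kappa-b_0\right)\xi
+\frac{i\dot\xi}\kappa\right|^2\kappa\;\d t\,\d\Omega .
\end{equation}
Consider an envelope of duration $\mathcal T$, with $\dot\xi$ of order
$\xi/\mathcal T$ in mean square. Let $b_0$ be the value of
$\omega/\kappa$ at its centre. As long as $\kappa$ changes by only a
small fraction, the mean square of $b-b_0$ is of order
$(\kappa\mathcal T)^{-2}+(\omega\dot\kappa\mathcal T/\kappa^2)^2$. The
best choice is $\mathcal T^2\sim\kappa/\omega|\dot\kappa|$, which is
allowed when $\omega\gg|\dot\kappa|/\kappa$, and it gives a mean square
of order $\omega|\dot\kappa|/\kappa^3$. With (\ref{jensen}), this is the
temperature $\kappa/2\pi$ of~\cite{Visser}, now with a bound on the
correction.

\section{Beyond the zeroth law}

Let the geometry be stationary, with $\kappa(y)>0$ and a tangential
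flow $w(y)$ on the horizon. No other symmetry is assumed. The transport
equation implies
\begin{equation}
\partial_t|A|^2+\partial_s(\kappa|A|^2)+\nabla\cdot(w|A|^2)=0 .
\end{equation}
Every characteristic crosses $s=0$ exactly once, so the map from $A(t)$
to $\kappa^{1/2}A|_{s=0}$ is unitary onto $L^2(\d t\,\d A)$. Fourier
transforming $\mathcal LA=0$ in time gives
\begin{equation}
A=\kappa^{-1/2}\int\frac{\d\omega}{\sqrt{2\pi}}\;e^{-i\omega t}\;
x^{iB_\omega}\,\alpha_\omega ,\qquad \alpha_\omega\in L^2(S),
\end{equation}
where
\begin{equation}\label{Bomega}
B_\omega=\frac\omega\kappa+i\left[\frac w\kappa\cdot\nabla
+\frac12\,\nabla\cdot\Big(\frac w\kappa\Big)\right].
\end{equation}
This operator is self-adjoint: it generates transport along $w/\kappa$,
multiplied by a phase. The usual phase pile-up $x^{i\omega/\kappa}$ has
become $x^{iB_\omega}$. Since $-i\partial_s$ acts on $\alpha_\omega$ as
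$B_\omega$, equation (\ref{main}) becomes
\begin{equation}\label{operator}
N_H=\int\d\omega\,\Big\la\alpha_\omega,\;
\frac{2B_\omega}{e^{2\pi B_\omega}-1}\;\alpha_\omega\Big\ra,\qquad
\Gamma=\int\d\omega\,\la\alpha_\omega,2B_\omega\alpha_\omega\ra .
\end{equation}
This is the exact Hawking spectrum of a stationary horizon obeying (H1)
and (H2), Killing or not. Three cases show its content.

\paragraph{No tangential flow.}
If $w=0$ then $\sigma=0$ and $B_\omega=\omega/\kappa(y)$. The spectrum
is a superposition of Planck spectra at the local temperatures
$\kappa(y)/2\pi$, with weights $2\omega|\alpha_\omega(y)|^2/\kappa(y)$.
Here the picture of a temperature that varies over the
horizon~\cite{Visser} is exactly right.

\paragraph{A vortex of any shape.}
In two space dimensions let the horizon be a closed curve with arc
length $l$, on which $w>0$. Along a generator
$\sigma=\d w/\d l=\d\ln w/\d t$, so (H2) is automatic. Define
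\begin{equation}
\frac{2\pi}{\Omega_H}=\oint\frac{\d l}w,\qquad
\bar\kappa=\frac{\Omega_H}{2\pi}\oint\frac{\kappa\,\d l}w .
\end{equation}
The solutions of $B_\omega\alpha=b\,\alpha$ are proportional to
$(\kappa/w)^{1/2}\exp[\,i\int(\omega-b\kappa)\,\d l/w\,]$. (Phases of
this kind appear in Eskin's work~\cite{Eskin}.) They are single valued
when $b=(\omega-m\Omega_H)/\bar\kappa$ with $m$ an integer, and they
then form a Fourier basis in the variable $\int\kappa\,\d l/w$. Let
$\alpha_{\omega m}$ be the components of $\alpha_\omega$ in the
normalized basis. Then
\begin{equation}
N_H=\sum_m\int\frac{\Gamma_m(\omega)\;\d\omega}
{e^{2\pi(\omega-m\Omega_H)/\bar\kappa}-1},\qquad
\Gamma_m=\frac{2(\omega-m\Omega_H)}{\bar\kappa}\,|\alpha_{\omega m}|^2 .
\end{equation}
However strongly $\kappa$ varies around the horizon, every channel has
the same temperature $\bar\kappa/2\pi$. It is set by the time average
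of $\kappa$ along a generator.

\paragraph{Potential flow in three dimensions.}
For an irrotational fluid with a horizon of spherical topology, $w$ is
the tangential gradient of a velocity potential $\varphi$. Suppose that
(H2) holds and that the zeros of $w$ have zero area. If $B_\omega$ had
an eigenvector $\alpha$, the measure $|\alpha|^2\d A$ would be invariant
under the flow of $w/\kappa$. But $\varphi$ strictly increases along
that flow almost everywhere, so $\int\varphi|\alpha|^2\d A$ could not be
constant. Thus $B_\omega$ has purely continuous spectrum. Even at a
sharp frequency, no channel has a single value of $b$, and the lower
bound in (\ref{jensen}), applied at that frequency, is strict.

\section{Finite dwell time: a class of examples}

The inequality (\ref{theorem}) needs no decay assumption, but it is
useful only if the classical packet does not linger. I now verify this
for a class of black holes that have no symmetry and never settle down.

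Take $V=0$, and use coordinates on Schwarzschild that are regular on
the future horizon, as in~\cite{MMTT}. Let the metric equal the
Schwarzschild metric for $r\ge5M/2$, and lie within $\eta$ of it
elsewhere, uniformly in time, in a sufficiently high $C^k$ norm. With
$\mathfrak g^{ab}=\sqrt{|g|}\,g^{ab}$, require
\begin{equation}\label{class}
\mathfrak g^{rr}=0,\qquad\partial_t\mathfrak g^{ra}=0\qquad\hbox{at }r=2M .
\end{equation}
Then $r=2M$ is null, while $\partial_r\mathfrak g^{rr}$, and with it the
surface gravity, is free to vary with angle and time for ever. For
small $\eta$, (H1) and (H2) hold with uniform constants. I claim that
$D$ is bounded as $t_0\to-\infty$, for any packet supported in $r>4M$
at time $T$.

Marzuola, Metcalfe, Tataru and Tohaneanu~\cite{MMTT} constructed a
current for Schwarzschild, quadratic in $(u,\partial u)$, on $r\ge r_e$
with $r_e$ slightly less than $2M$. Its fluxes control the energy. Its
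divergence on solutions is non-negative, and is positive definite on
compact sets avoiding $r=3M$. These properties survive a small
perturbation supported in $r\le5M/2$. Let $\mathcal K$ be the union of
$r_e\le r\le11M/4$ and $7M/2\le r\le R$, with $R$ large. If $\Box u=j$,
with zero data at $t_0$ and $j$ supported in $\mathcal K$, it follows
that
\begin{equation}\label{led}
\|u\|_{H^1([t_0,\infty)\times\mathcal K)}\le C\|j\|_{L^2},
\end{equation}
with $C$ independent of $t_0$ and $\eta$.

Cut $p$ off smoothly just after $T$, so that $\Box p$ is a fixed smooth
function compactly supported in $\mathcal K$. (Constants in the rest of
this section may depend on it.) Green's identity
$\int pj=\int u\,\Box p$ and (\ref{led}) bound $p$ in
$L^2([t_0,\infty)\times\mathcal K)$. Next apply the same identity to
$\partial_tp$. Commuting $\partial_t$ through the wave equation produces
the extra term
\begin{equation}
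\int\partial_au\;(\partial_t\mathfrak g^{ab})\;\partial_bp .
\end{equation}
By (\ref{class}), this contains $\partial_rp$ only in the combination
$(r-2M)\partial_rp$. Let $Y(t_0)$ be the $H^1$ norm of $p$ on
$t\ge t_0$, $r_*\le r\le5M/2$, where $r_*>2M$ lies inside the inner
edge of the shell. Then $D\lesssim Y^2$. For $r<r_*$, estimate (\ref{C})
bounds the spacetime $L^2$ norms of $(r-2M)\partial_rp$, $\partial_tp$
and $\partial_Ap$ by $C\sqrt D$. So the extra term is at most
$C\eta Y(t_0)\|j\|_{L^2}$, and
\begin{equation}
\|p\|_{L^2([t_0,\infty)\times\mathcal K)}
+\|\partial_tp\|_{L^2([t_0,\infty)\times\mathcal K)}\le C+C\eta\,Y(t_0).
\end{equation}

Around $r_*\le r\le5M/2$ the vector $\partial_t$ is timelike, so the
spatial block of $\mathfrak g^{ab}$ is positive definite. Multiply the
wave equation by $\bar p$ times the square of a cutoff and integrate by
parts. This bounds the spatial derivatives, and gives
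\begin{equation}
Y(t_0+1)\le C+C\eta\,Y(t_0).
\end{equation}
The ordinary energy estimate shows that $Y$ grows at most exponentially
into the past, at a rate independent of $\eta$. For small $\eta$ we can
therefore iterate the last inequality indefinitely. So $Y$ is bounded,
which proves the claim.

\section{Essential features}

Beyond the wave equation and the canonical commutation relations, the
derivation has used:
\begin{itemize}
\item a null surface of bounded geometry, lasting for a finite time;
\item a mean redshift that is positive and exceeds twice the mean
separation rate of the generators;
\item a state that is regular across that surface at one instant;
\item a classical packet that does not linger nearby.
\end{itemize}
It has not used symmetry, slow evolution, a stationary limit, a zeroth
law, an event horizon or an apparent horizon. The Planck law in $b$
holds without any of these. Symmetry and slow evolution are needed only
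to convert $b$ into a frequency divided by a temperature.

\section{Discussion}

Several questions remain open.

First, I have not shown that the condition on $\kappa-2\sigma$ is
necessary. A heuristic argument suggests that something like it is.
Towards the past the normal wavenumber grows like $\exp\int\kappa\,\d t$,
and the tangential one at most like $\exp\int\sigma\,\d t$. Diffraction
along the horizon proceeds at the rate $k_\perp^2/k$, and the condition
makes this integrable. A horizon with stronger shear may never stop
diffracting the packet.

Secondly, the theorem leaves two things to be computed in any given
geometry. One is $\nu$, which comes from classical scattering, as
grey-body factors always do. The other is $N_\ext$, which depends on
what is sent in and on particle creation away from the horizon.
Finiteness of the dwell time is likewise a global property. I have
proved it for one class of metrics, and one should not expect it when,
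for instance, there is an ergoregion instability.

Finally, the field is free and obeys a relativistic wave equation at
all scales. Dispersion and back reaction are not included, and (H1)
excludes both creased horizons and the last stage of evaporation.
Within those limits, the vortex offers the most direct test. The
prediction is that a strongly distorted vortex still has one
temperature, fixed by $\bar\kappa$, and the surface gravity enters that
average weighted by the time a generator spends at each point.

\end{document}
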